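\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ul}{\underline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}_{\underline{y}}}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the global law for skew-shift matrices]{A short proof of the global law for matrices defined by the skew-shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adhikari, Lemm and Yau proved that matrices whose rows are generated by skew-shift orbits with quasi-random frequencies obey the Wigner semicircle law or the Marchenko-Pastur law. We give a short, elementary proof of their theorem. A single crossing in the moment expansion supplies two explicit directions along which the phase is bilinear, and a geometric series then does the work of their graph-theoretic analysis. The argument also improves the error in the moments from $N^{-\de/16}$ to $N^{-\de}\log N$, where $\de$ is the exponent of quasi-randomness.
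\end{abstract}
\maketitle

\section{Introduction and main results}
The limit laws of Wigner \cite{Wigner} and of Marchenko and Pastur \cite{MP} are best known for matrices with independent entries, but they survive with far less randomness. Adhikari, Lemm and Yau \cite{ALY} established them for matrices in which each row follows an orbit of the skew-shift, $\binom{j}{2}\om+jy+x \bmod 1$, and contains just one random variable, the starting position $y$. Their only hypothesis is a power saving in one exponential sum, which comes from the trace of the fourth power of the Gram matrix.

This paper is concerned with the mechanism behind their theorem:\\

\emph{Why does cancellation in this one exponential sum force cancellation in the moments of every order?}\\

The answer in \cite{ALY} runs through graph theory. The moments are expanded over graphs carrying currents, and the graphs are simplified by local moves. A long analysis of a minimal counterexample shows that every graph which does not collapse to a point contains a ``good cycle''. The hypothesis is then transferred to good cycles of all lengths by two rounds of pigeonholing.

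Our answer uses the order of the row indices $i_1,\ldots,i_k$ in the trace, which is forgotten when one passes to the undirected graph. Terms without a crossing can be computed exactly. Every other term has positions $a<b<c<d$ with $i_a=i_c\neq i_b=i_d$. Add $s$ to the column indices in positions $a,\ldots,c-1$, and add $t$ to those in positions $b,\ldots,d-1$. Both shifts respect the constraints created by the average over $y$. The phase is linear in $s$, and its mixed term is exactly
$$
(\om_{i_b}-\om_{i_a})\,st,
$$
whatever the other indices are. This is the same phase that appears in the hypothesis, and summing the geometric series in $s$ gives the required bound. No reduction of graphs, choice of cycle basis or iteration is needed.

Before giving precise statements, we describe the related work and the ideas that we borrow.

\begin{itemize}
\item From \cite{ALY} we take the starting point, namely the moment method with the Kirchhoff constraints (Proposition \ref{prop:rep}) and the sum-of-squares form \eqref{eq:square} of the hypothesis. Both are proved again below in a few lines. A recent preprint of Chen and Li \cite{CL} approaches the frequencies $\om_i=i\alpha$ through homogeneous dynamics; it keeps the graph-theoretic part of \cite{ALY}. Adhikari and Lemm \cite{AL} proved a local law for a different model, with random polynomial phases of high degree.

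\item When all frequencies vanish, the model is a random Vandermonde matrix. The expansion over set partitions and the value of the non-crossing terms are well known in that setting; see Ryan and Debbah \cite{RD} and the references there. For Vandermonde matrices the crossing terms survive in the limit.

\item The suppression of non-planar diagrams by a phase that is bilinear in the loop momenta is a familiar principle in physics \cite{GO,Filk}. The counting in Lemma \ref{lm:bilinear} adapts a standard step in the proof of Weyl's inequality \cite[Chapter 2]{Vaughan}.
\end{itemize}

\subsection{The model}
Let $\T=\R/\Z$, $e[t]=\exp(2\pi\sqrt{-1}\,t)$ and $[n]=\{1,\ldots,n\}$. Throughout, $\rho>0$ is fixed, $N\geq\max\{2,\rho^{-1}\}$ and $M=\lfloor\rho N\rfloor$. The next two definitions are those of \cite{ALY}.

\begin{defn}[Matrix model]
Let $\om_1,\om_2,\ldots$ and $x_1,x_2,\ldots$ be real numbers, and let $y_1,y_2,\ldots$ be independent and uniformly distributed on $[0,1]$, with expectation $\E$. Define the $M\times N$ matrix $X$ and the Hermitian matrix $H_{M,N}$ by
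$$
X_{i,j}:=\frac{1}{\sqrt N}\,e\left[\binom{j}{2}\om_i+jy_i+x_i\right],\qquad
H_{M,N}:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
$$
\end{defn}

\begin{defn}[Quasi-random frequencies]
Set
\begin{equation}\label{eq:ES}
ES_N:=\frac{1}{N^5}\sum_{i,i'=1}^{M}\ \sum_{\substack{j_1,j_2,j_3,j_4\in[N]\\ j_1+j_3=j_2+j_4}}
e\left[\frac{\om_i-\om_{i'}}{2}(j_1^2-j_2^2+j_3^2-j_4^2)\right].
\end{equation}
For $\de>0$, we call $(\om_1,\om_2,\ldots)$ \emph{$(\de,\rho)$-quasi-random} if $ES_N=O(N^{-\de})$.
\end{defn}

We will see in Section \ref{sect:four} that $ES_N$ is always a positive real number.

\subsection{Main results}
Odd powers of $H_{M,N}$ have trace zero, so the quantities of interest are
$$
\mu^{(2k)}_{M,N}:=\frac{1}{2N}\Tr[H_{M,N}^{2k}]=\frac1N\Tr[(X^*X)^k],\qquad k\geq1.
$$
The following two theorems contain Theorems 1.4 and 1.5 of \cite{ALY}, where the error term is $O(N^{-\de/16})$. We start with square matrices.

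\begin{thm}[Square matrices]\label{thm:square}
If $(\om_1,\om_2,\ldots)$ is $(\de,1)$-quasi-random, then for every $k\geq1$, uniformly in $(x_1,x_2,\ldots)$,
$$
\E[\mu^{(2k)}_{N,N}]=\frac{1}{k+1}\binom{2k}{k}+O(N^{-\de}\log N).
$$
\end{thm}

For general $\rho$, let $t_\pm=(1\pm\sqrt\rho)^2$ and let $\mu_k$ be the $k$-th moment of the Marchenko-Pastur law
$$
\nu_\rho:=\max\{1-\rho,0\}\,\de_0+\frac{\sqrt{(t_+-t)(t-t_-)}}{2\pi t}\,\mathbf 1_{[t_-,t_+]}(t)\,\mathrm dt.
$$

\begin{thm}[Rectangular matrices]\label{thm:main}
For every $k\geq 1$ there is a constant $C_k$, depending only on $k$ and $\rho$, such that for all choices of the $\om_i$ and $x_i$,
\begin{equation}\label{eq:main}
\left|\E[\mu^{(2k)}_{M,N}]-\mu_k\right|\leq C_k\,ES_N\log N.
\end{equation}
In particular, if $(\om_1,\om_2,\ldots)$ is $(\de,\rho)$-quasi-random, then, uniformly in $(x_1,x_2,\ldots)$,
$$
\E[\mu^{(2k)}_{M,N}]=\mu_k+O(N^{-\de}\log N).
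$$
\end{thm}

\begin{rmk}[Normalization]
The limiting density printed in the arXiv version of \cite{ALY} is $\rho^{-1}$ times the density of $\nu_\rho$. Since $\mu^{(2)}_{M,N}=M/N\to\rho$, that prefactor belongs with the normalization $\frac{1}{2M}\Tr$ rather than $\frac1{2N}\Tr$. The statement for $\frac{1}{2M}\Tr$ follows from ours on multiplying by $N/M=\rho^{-1}+O(N^{-1})$.
\end{rmk}

A standard concentration argument turns the convergence of moments into almost sure convergence, a possibility raised in \cite{ALY}.

\begin{cor}\label{cor:as}
For $(\de,\rho)$-quasi-random frequencies, the empirical spectral distribution of $X^*X$ converges weakly to $\nu_\rho$ almost surely. If $\rho=1$, that of $H_{N,N}$ converges weakly to the semicircle law $\frac1{2\pi}\sqrt{4-x^2}\,\mathbf 1_{[-2,2]}(x)\,\mathrm dx$ almost surely.
\end{cor}

\subsection{Sharpness}
The proof also gives
\begin{equation}\label{eq:sharp}
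\E[\mu^{(8)}_{M,N}]=\mu_4+ES_N+O(N^{-1}).
\end{equation}
So for $k=4$ the bound \eqref{eq:main} loses only the logarithm whenever $N\cdot ES_N\to\infty$. Moreover, quasi-randomness for some $\de>0$ is necessary, as well as sufficient, for all expected moments to converge to the $\mu_k$ at a polynomial rate.\\

\textbf{Notation.}
The letter $C$ denotes absolute constants, and $C_k$ denotes constants depending only on $k$ and $\rho$. The distance from $x$ to the nearest integer is $\|x\|_\T$. Positions in a $k$-tuple are read cyclically, so that $j_0=j_k$ and $i_{k+1}=i_1$.

\section{Representation of the moments by partitions}
In this section we sort the terms of the trace according to which row indices coincide.

Let $P_i$ be the $N\times N$ matrix with entries $(P_i)_{j,j'}=\overline{X_{i,j}}X_{i,j'}$. These matrices are independent. The rows of $X$ are unit vectors, and $\int_0^1e[ny]\,\mathrm dy=0$ for every integer $n\neq0$. Therefore
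\begin{equation}\label{eq:P}
X^*X=\sum_{i=1}^MP_i,\qquad P_i^2=P_i,\qquad \E[P_i]=\frac1N\,\mathrm{Id}.
\end{equation}
Let $\pi$ be a partition of $[k]$, with $|\pi|$ blocks. For $\ul i\in[M]^k$, we write $\ul i\sim\pi$ if $i_r=i_{r'}$ holds exactly when $r$ and $r'$ lie in the same block. Expanding the $k$-th power gives
\begin{equation}\label{eq:expansion}
\E[\mu^{(2k)}_{M,N}]=\sum_\pi\Phi(\pi),
\end{equation}
where
$$
\Phi(\pi):=\sum_{\ul i\sim\pi}w(\ul i),\qquad
w(\ul i):=\frac1N\,\E\Tr[P_{i_1}\cdots P_{i_k}].
$$

\begin{defn}[Kirchhoff lattice and phase]
For a partition $\pi$ of $[k]$ and for $\ul i\in[M]^k$, set
\begin{align*}
\Lam_\pi&:=\Big\{\ul j\in\Z^k\;:\;\sum_{r\in B}(j_r-j_{r-1})=0\ \text{ for every block $B$ of $\pi$}\Big\},\\
\phi_{\ul i}(\ul j)&:=\sum_{r=1}^k(\om_{i_r}-\om_{i_{r+1}})\binom{j_r}{2},\qquad \ul j\in\Z^k.
\end{align*}
Here $\binom j2=j(j-1)/2$ for all $j\in\Z$.
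\end{defn}

\begin{prop}[Formula for the weights]\label{prop:rep}
If $\ul i\sim\pi$, then
\begin{equation}\label{eq:w}
w(\ul i)=\frac{1}{N^{k+1}}\sum_{\ul j\in\Lam_\pi\cap[N]^k}e[\phi_{\ul i}(\ul j)].
\end{equation}
Moreover, for every finite set $J\subset\Z$,
\begin{equation}\label{eq:count}
|\Lam_\pi\cap J^k|\leq|J|^{k+1-|\pi|}.
\end{equation}
\end{prop}

\begin{proof}
The trace of $P_{i_1}\cdots P_{i_k}$ is the sum over $\ul j\in[N]^k$ of
$$
\prod_{r=1}^k\overline{X_{i_r,j_{r-1}}}X_{i_r,j_r}
=\frac1{N^k}\,e\Big[\phi_{\ul i}(\ul j)+\sum_{r=1}^ky_{i_r}(j_r-j_{r-1})\Big].
$$
Averaging over $\ul y$ keeps exactly the terms with $\ul j\in\Lam_\pi$. This is \eqref{eq:w}.

For each of the $|\pi|-1$ blocks $B$ that do not contain $1$, the equation attached to $B$ expresses $j_{(\min B)-1}$ through coordinates of larger index. Solving for these $|\pi|-1$ distinct coordinates in decreasing order, we see that a point of $\Lam_\pi$ is determined by its other $k+1-|\pi|$ coordinates. This gives \eqref{eq:count}.
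\end{proof}

\section{Quantitative control of crossing partitions}
A partition $\pi$ of $[k]$ is \emph{crossing} if there are $a<b<c<d$ such that $a,c$ lie in one block and $b,d$ lie in another. The goal of this section is the following estimate.

\begin{prop}\label{prop:crossing}
If $\pi$ is a crossing partition of $[k]$, then $|\Phi(\pi)|\leq C_k\,ES_N\log N$.
\end{prop}

\subsection{The first crossing: $k=4$}\label{sect:four}
In \eqref{eq:ES}, substitute $j_2=j_1+t$ and $j_3=j_4+t$. Then $\frac12(j_1^2-j_2^2+j_3^2-j_4^2)=t(j_4-j_1)$, and for fixed $t$ the variables $j_1$ and $j_4$ run independently over the same interval of $N-|t|$ integers. Hence
\begin{equation}\label{eq:square}
ES_N=\frac1{N^5}\sum_{i,i'=1}^MD(\om_i-\om_{i'}),\qquad
D(\theta):=\sum_{|t|<N}\Bigg|\sum_{m=1}^{N-|t|}e[mt\theta]\Bigg|^2.
\end{equation}
We have $D\geq0$, $D(0)=(2N^3+N)/3$ and $M\geq\rho N/2$, so the terms with $i=i'$ give
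\begin{equation}\label{eq:lower}
ES_N\geq\frac{\rho}{3N}.
\end{equation}

The only crossing partition of $[4]$ is $\pi_0=\{\{1,3\},\{2,4\}\}$. Its lattice is defined by $j_1+j_3=j_2+j_4$, and comparing \eqref{eq:w} with \eqref{eq:ES} shows that
\begin{equation}\label{eq:four}
\Phi(\pi_0)=ES_N-\frac{MD(0)}{N^5}=ES_N+O(N^{-1}).
\end{equation}
Thus Proposition \ref{prop:crossing} compares every crossing partition with this first one.

\subsection{Proof of Proposition \ref{prop:crossing}}
We need two lemmas. The first finds a bilinear phase at any crossing.

\begin{lm}[Two shifts]\label{lm:shift}
Let $\ul i\sim\pi$, and let $a<b<c<d$ satisfy $i_a=i_c$ and $i_b=i_d$. Let $\ul u,\ul v\in\{0,1\}^k$ be the indicator vectors of $\{a,\ldots,c-1\}$ and $\{b,\ldots,d-1\}$. Then $\ul u,\ul v\in\Lam_\pi$, and there is a function $\beta:\Z^k\to\R$ such that for all $\ul j\in\Z^k$ and $s,t\in\Z$,
\begin{equation}\label{eq:shift}
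\phi_{\ul i}(\ul j+t\ul v+s\ul u)=\phi_{\ul i}(\ul j+t\ul v)+s\big(\beta(\ul j)+t(\om_{i_b}-\om_{i_a})\big).
\end{equation}
\end{lm}

The second bounds sums with such a phase by the function $D$ from \eqref{eq:square}.

\begin{lm}[Bilinear sums]\label{lm:bilinear}
For all $\beta,\theta\in\R$ and all intervals $I_1,\ldots,I_N\subset[N]$, possibly empty,
$$
\sum_{t=1}^N\Bigg|\sum_{s\in I_t}e[s(\beta+t\theta)]\Bigg|\leq C\,\frac{\log N}{N}\,D(\theta).
$$
\end{lm}

The lemmas are proved in the next two subsections.

\begin{proof}[Proof of Proposition \ref{prop:crossing}]
Fix a crossing $a<b<c<d$ of $\pi$, and let $l=|\pi|\geq2$. Fix $\ul i\sim\pi$ and take $\ul u,\ul v$ from Lemma \ref{lm:shift}. Put $F(\ul j)=e[\phi_{\ul i}(\ul j)]$ for $\ul j\in[N]^k$, and $F(\ul j)=0$ for all other $\ul j\in\Z^k$. The group $\Lam_\pi$ is invariant under translation by $t\ul v+s\ul u$. Averaging \eqref{eq:w} over these translations, we get
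$$
w(\ul i)=\frac1{N^{k+3}}\sum_{\ul j\in\Lam_\pi}\ \sum_{t=1}^N\sum_{s=1}^NF(\ul j+t\ul v+s\ul u).
$$
Only points $\ul j\in\Lam_\pi\cap\{1-2N,\ldots,N\}^k$ contribute, and by \eqref{eq:count} there are at most $(3N)^{k+1-l}$ of them.

For fixed $\ul j$ and $t$, the $s\in[N]$ with $\ul j+t\ul v+s\ul u\in[N]^k$ form an interval $I_t$. The first term on the right of \eqref{eq:shift} does not depend on $s$. So for each $\ul j$, Lemma \ref{lm:bilinear} with $\theta=\om_{i_b}-\om_{i_a}$ bounds the modulus of the sum over $t$ and $s$, and we obtain
$$
|w(\ul i)|\leq\frac{(3N)^{k+1-l}}{N^{k+3}}\cdot C\,\frac{\log N}{N}\,D(\om_{i_b}-\om_{i_a})
\leq C_k\,\frac{\log N}{N^{l+3}}\,D(\om_{i_b}-\om_{i_a}).
$$
Now sum over $\ul i\sim\pi$. Given $i_a$ and $i_b$, there are at most $M^{l-2}$ choices for the rest of $\ul i$. By \eqref{eq:square},
$$
|\Phi(\pi)|\leq C_k\,\frac{\log N}{N^{l+3}}\,M^{l-2}N^5\,ES_N\leq C_k\,\rho^{l-2}\,ES_N\log N,
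$$
which is the claim.
\end{proof}

\subsection{Proof of Lemma \ref{lm:shift}}
The difference $u_r-u_{r-1}$ equals $1$ at $r=a$, equals $-1$ at $r=c$, and vanishes elsewhere. Since $a$ and $c$ lie in the same block, $\ul u\in\Lam_\pi$. In the same way, $\ul v\in\Lam_\pi$.

Define the linear form
$$
\beta(\ul j):=\sum_{r=a}^{c-1}(\om_{i_r}-\om_{i_{r+1}})j_r.
$$
Telescoping gives
$$
\beta(\ul u)=\om_{i_a}-\om_{i_c}=0,\qquad \beta(\ul v)=\om_{i_b}-\om_{i_c}=\om_{i_b}-\om_{i_a}.
$$
From $\binom{j+s}2=\binom j2+sj+\binom s2$ we obtain, for every $\ul j\in\Z^k$,
$$
\phi_{\ul i}(\ul j+s\ul u)=\phi_{\ul i}(\ul j)+s\beta(\ul j)+\binom s2\beta(\ul u)=\phi_{\ul i}(\ul j)+s\beta(\ul j).
$$
Replacing $\ul j$ by $\ul j+t\ul v$ yields \eqref{eq:shift}.
\qed

\subsection{Proof of Lemma \ref{lm:bilinear}}
We compare both sides with the number
$$
n:=\Big|\Big\{t\in\Z\;:\;|t|\leq \frac N2,\ \|t\theta\|_\T\leq\frac1{4N}\Big\}\Big|.
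$$
If $t$ is counted by $n$, then the points $e[mt\theta]$ with $1\leq m\leq N-|t|$ lie on a quarter of the unit circle. Their sum therefore has modulus at least $(N-|t|)/\sqrt2\geq N/\sqrt8$. Hence
\begin{equation}\label{eq:nD}
D(\theta)\geq\frac{nN^2}{8}.
\end{equation}

Cut $\T$ at the multiples of $\frac1{4N}$ into $4N$ half-open arcs. Each arc contains $\beta+t\theta$ for at most $2n$ values of $t\in[N]$. Indeed, any two such values in $(0,N/2]$ differ by an integer counted by $n$, so there are at most $n$ of them, and the same holds for $(N/2,N]$.

By the geometric series, the modulus of the sum over $s\in I_t$ is at most
$$
\min\Big\{N,\frac{1}{2\|\beta+t\theta\|_\T}\Big\}.
$$
For each $h=0,\ldots,2N-1$ there are two arcs at distance $\frac h{4N}$ from $0$. The left-hand side in the lemma is thus at most
$$
4n\Bigg(N+\sum_{h=1}^{2N-1}\frac{2N}{h}\Bigg)\leq C\,nN\log N.
$$
Together with \eqref{eq:nD}, this proves the lemma.
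\qed

\section{Identifying the limit}
It remains to evaluate the non-crossing partitions, for which the frequencies play no role. Let $NC(k)$ be the set of non-crossing partitions of $[k]$.

\begin{lm}\label{lm:NC}
If $\pi\in NC(k)$, then $|\Phi(\pi)-\rho^{|\pi|}|\leq C_k/N$.
\end{lm}

\begin{proof}
Let $l=|\pi|$ and $\ul i\sim\pi$. Choose a block $B$ for which $\max B-\min B$ is least. It is an interval: a block meeting a gap of $B$ would have to lie inside that gap, contradicting minimality. By \eqref{eq:P}, the factors of $P_{i_1}\cdots P_{i_k}$ with positions in $B$ multiply to a single $P_i$. This matrix is independent of the remaining factors, so under the expectation we may replace it by $N^{-1}\mathrm{Id}$. The remaining blocks are again non-crossing, and after $l$ such steps we find
$$
\E[P_{i_1}\cdots P_{i_k}]=N^{-l}\,\mathrm{Id}.
$$
Thus $w(\ul i)=N^{-l}$ and $\Phi(\pi)=M(M-1)\cdots(M-l+1)/N^l=\rho^l+O(N^{-1})$.
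\end{proof}

We use the classical formulas for the moments of the Marchenko-Pastur (or free Poisson) law and for the number of non-crossing partitions \cite[Lectures 12 and 9]{NS}:
\begin{equation}\label{eq:MP}
\mu_k=\int t^k\,\mathrm d\nu_\rho(t)=\sum_{\pi\in NC(k)}\rho^{|\pi|},\qquad |NC(k)|=\frac1{k+1}\binom{2k}k.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:square} and \ref{thm:main}]
In \eqref{eq:expansion}, apply Lemma \ref{lm:NC} to the non-crossing partitions and Proposition \ref{prop:crossing} to all others. By \eqref{eq:MP},
$$
\left|\E[\mu^{(2k)}_{M,N}]-\mu_k\right|\leq\frac{C_k}{N}+C_k\,ES_N\log N.
$$
By \eqref{eq:lower}, the first term can be absorbed into the second. This proves Theorem \ref{thm:main}, and Theorem \ref{thm:square} is the case $\rho=1$.
\end{proof}

For $k=4$, using \eqref{eq:four} in place of Proposition \ref{prop:crossing} gives \eqref{eq:sharp}. Finally, we deduce the corollary by the concentration argument of Guntuboyina and Leeb \cite{GL}.

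\begin{proof}[Proof of Corollary \ref{cor:as}]
Let $G_N(t)$ be the fraction of eigenvalues of $X^*X$ in $(-\infty,t]$. The measure $\nu_\rho$ has compact support, so it is determined by its moments. Theorem \ref{thm:main} therefore gives $\E[G_N(t)]\to\nu_\rho((-\infty,t])$ for all $t\neq0$.

McDiarmid's inequality \cite{McD} states that if a function of $M$ independent variables changes by at most $\gamma$ whenever one variable is changed, then it deviates from its mean by at least $\epsilon$ with probability at most $2\exp(-2\epsilon^2/(M\gamma^2))$. Changing one $y_i$ perturbs $X^*X$ by a Hermitian matrix of rank at most $2$. By interlacing, the inequality applies to $G_N(t)$ with $\gamma=2/N$, and the resulting bound is summable in $N$. By the Borel-Cantelli lemma, almost surely $G_N(t)\to\nu_\rho((-\infty,t])$ for all rational $t\neq0$. This implies weak convergence.

If $\rho=1$, the eigenvalues of $H_{N,N}$ are $\pm\sqrt\lambda$, where $\lambda$ runs over the eigenvalues of $X^*X$. The semicircle law is the symmetric measure whose image under $x\mapsto x^2$ is $\nu_1$, and the second statement follows.
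\end{proof}

\end{document}
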